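\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\cta}{\mathsf{cta}}
\newcommand{\sop}{\mathsf{op}}
\newcommand{\R}{\mathcal R}

\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Antilocality in cotorsion pairs \\
via the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


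\begin{abstract}
 Positselski proved that, in a system of hereditary complete cotorsion
pairs for modules or complexes over commutative rings, a very local
left class has an antilocal right class, and a very colocal right class
has an antilocal left class.
 We give a short common proof of these two theorems, including their
partial converses and the strong antilocality of the intersection of
the two classes.
 The inductive gluing of approximation sequences is replaced by a single
diagram built on the Mayer--Vietoris sequence of two principal open
subsets.
 The proof of antilocality uses neither descent nor codescent.
 For a covering by $d$ open subsets it yields a filtration of
the optimal length~$d$, in place of~$2d$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
 An open covering can be used in two ways: to test a global object by
restricting it, or to build a global object out of direct images.
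 Let $R$ be a commutative ring, and let $s_1$,~\dots, $s_d\in R$
generate the unit ideal.
 Flatness of an $R$-module can be tested over the rings $R[s_j^{-1}]$.
 The cotorsion property cannot, since localization may destroy
it~\cite[Section~2]{Pal}.
 Nevertheless, all the cotorsion $R$-modules can be built from
cotorsion $R[s_j^{-1}]$-modules by forming finitely many extensions and
passing to a direct summand.
 Positselski~\cite{Pal} calls properties of the latter kind
\emph{antilocal}.

\subsection{{}}
 The two main results of~\cite{Pal} explain this phenomenon in terms of
hereditary complete cotorsion pairs $(\sA_R,\sB_R)$ in exact categories
of modules or complexes, given for a varying ring~$R$.
 By~\cite[Theorem~4.2]{Pal}, if the left class is local and stable
under direct images, then the right class is antilocal.
 The intersection of the two classes is then \emph{strongly} antilocal,
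which means that direct sums suffice in place of extensions.
 Conversely, antilocality of the right class forces the left class to be
local.
 In~\cite[Theorem~5.1]{Pal}, the two classes exchange roles and
the localization is replaced by the colocalization
$\Hom_R(R[s^{-1}],{-})$.
 We reprove both results in full as Theorems~\ref{local-theorem}
and~\ref{colocal-theorem} below.

\subsection{{}}
 The proof in~\cite{Pal} rebuilds the whole cotorsion pair over~$R$.
 Special precovers of all objects are produced by $d$~successive
modifications, one for each open subset, and one checks that no
modification spoils the work of the earlier ones.
 Special preenvelopes are then obtained by Salce's construction, after
descent and K\"unzer's axiom have shown a certain monomorphism to be
admissible.
 Strong antilocality needs a further argument.
 In the colocal case these steps are dualized with the help of
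the \v Cech resolution and the theory of very flat modules.
 The method comes from~\cite[Lemma~A.1]{EP} and~\cite[Chapter~4]{Pcosh},
and it remains in use in recent work such as~\cite{Pss}.
 We know of no other proof of the two theorems in the literature.

\subsection{{}}
 Our proof rests on one formula.
 Writing $\sB_s$ for the right class over $R[s^{-1}]$, we show that
$$
 \sB_{s+t}\subset(\sB_s*\sB_t)^\oplus
 \qquad\text{for all $s$, $t\in R$},
$$
where $*$ stands for extensions and the superscript~$\oplus$ for direct
summands.
 Antilocality follows by writing $1=a_1s_1+\dotsb+a_ds_d$.
 To obtain the formula, we take the Mayer--Vietoris sequence
$$
 0\rarrow M\rarrow M[s^{-1}]\oplus M[t^{-1}]\rarrow M[(st)^{-1}]
 \rarrow0
$$
of an object $M\in\sB_{s+t}$, and choose approximation sequences for
the three localizations \emph{independently of each other}.
 One pullback and one vanishing of $\Ext^2$ then exhibit $M$ as a direct
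summand of the desired extension (Lemma~\ref{summand-lemma}).
 When $M$ lies in both classes, the same extension is a direct sum,
and this gives the strong antilocality.

 No object constructed in this argument is ever localized again.
 So there is nothing to check on the overlaps, and descent plays no part.
 The argument also never leaves the given exact category, so the colocal
theorem is the same statement for the opposite category.
 The resulting filtration has one step for each~$s_j$, in any prescribed
order, while the bound on the length given in~\cite{Pal} is~$2d$.

\subsection{{}}
 The separate ingredients are known.
 The reduction of a principal open covering to coverings by two subsets
is a standard device; see, e.~g., \cite[Proposition~2.1.3]{AHW}.
 The pullback in Lemma~\ref{summand-lemma} is that of Salce~\cite{Sal},
and the use of $\Ext^2$ there is familiar from the construction of
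approximations of an extension~\cite[Section~3]{AR}, \cite{AA}.
 Parts~(a) of the two theorems are formal, and for them we follow
the argument of~\cite{Pal}.
 No result of~\cite{Pal} is used in our proofs.

 The longer method does give something that ours does not.
 It \emph{constructs} a cotorsion pair over $R$ from the local
ones~\cite[Propositions~4.3 and~5.2]{Pal}, and it extends to nonaffine
schemes~\cite[Chapter~4]{Pcosh}.
 We do not reprove those results.
 In the two main theorems the scheme is affine and the cotorsion pair
over $R$ is given, and we make use of both facts.

\Section{Preliminaries and a Lemma on Hereditary Cotorsion Pairs}

 Throughout this section, $\sE$ is a Quillen exact category, and
short exact sequences are understood to be admissible.
 We use the elementary diagram lemmas of~\cite[Sections~2--3]{Bueh}
and the long exact sequences of the Yoneda groups $\Ext^n=\Ext^n_\sE$.

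 Two classes $\sA$, $\sB\subset\sE$ form a \emph{cotorsion pair} if
$\sB$ consists of all the objects $B$ with $\Ext^1(\sA,B)=0$ and
$\sA$ consists of all the objects $A$ with $\Ext^1(A,\sB)=0$.
 Both classes then contain~$0$ and are closed under extensions and
direct summands.
 The pair is \emph{complete} if every $X\in\sE$ has a \emph{special
preenvelope sequence} and a \emph{special precover sequence},
$$
 0\rarrow X\rarrow B\rarrow A\rarrow0 \quad\text{and}\quad
 0\rarrow B'\rarrow A'\rarrow X\rarrow0,
$$
with $A$, $A'\in\sA$ and $B$, $B'\in\sB$.
 A complete cotorsion pair is \emph{hereditary} if $\Ext^2(\sA,\sB)=0$.
 This is one of the usual equivalent forms of
the definition~\cite[Lemma~6.17]{Sto}, \cite[Section~1]{Pal}.
 If $(\sA,\sB)$ is a hereditary complete cotorsion pair in $\sE$, then
$(\sB,\sA)$ is one in the opposite category~$\sE^\sop$.

 For classes $\sC$, $\sD\subset\sE$, let $\sC*\sD$ be the class of
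the middle terms of all short exact sequences
$0\rarrow C\rarrow F\rarrow D\rarrow0$ with $C\in\sC$ and $D\in\sD$.
 Let $\sC\oplus\sD$ be the class of all the direct sums $C\oplus D$,
and $\sC^\oplus$ the closure of $\sC$ under direct summands.
 Adding a complementary summand to both $F$ and $D$, one sees that
\begin{equation} \label{summands-out}
 \sC*\sD^\oplus\subset(\sC*\sD)^\oplus
 \quad\text{and}\quad
 \sC\oplus\sD^\oplus\subset(\sC\oplus\sD)^\oplus.
\end{equation}
 We put $\sC_1*\dotsb*\sC_d=\sC_1*(\sC_2*\dotsb*\sC_d)$.
 In an abelian category, this is the class of all objects $F$ with
a filtration $0=F_0\subset F_1\subset\dotsb\subset F_d=F$ such that
$F_j/F_{j-1}\in\sC_j$.

 The next lemma contains the only construction that we need.

\begin{lem} \label{summand-lemma}
 Let $(\sA,\sB)$ be a hereditary complete cotorsion pair in\/ $\sE$,
and let\/ $0\rarrow M\rarrow X\rarrow Y\rarrow0$ be a short exact
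sequence with $M\in\sB$.
 Choose any special preenvelope sequence for $X$ and any special
precover sequence for~$Y$,
$$
 0\rarrow X\rarrow B\rarrow A\rarrow0, \qquad
 0\rarrow B'\rarrow A'\rarrow Y\rarrow0.
$$
 Then there is a short exact sequence\/
$0\rarrow B'\rarrow F\rarrow B\rarrow0$ such that $M$ is a direct
summand of~$F$.
\end{lem}

\begin{proof}
 Pull the special precover sequence back along $X\rarrow Y$, obtaining
the middle row of the diagram
$$
 \xymatrix{
  0 \ar[r] & B' \ar[r] & A' \ar[r] & Y \ar[r] & 0 \\
  0 \ar[r] & B' \ar[r] \ar@{=}[u] \ar@{=}[d]
  & P \ar[r] \ar[u] \ar[d] & X \ar[r] \ar[u] \ar[d] & 0 \\
  0 \ar[r] & B' \ar[r] & F \ar[r] & B \ar[r] & 0
 }
$$
 The map $\Ext^1(B,B')\rarrow\Ext^1(X,B')$ is surjective, because
$\Ext^2(A,B')=0$.
 So the middle row is also the pullback along $X\rarrow B$ of some
short exact sequence, which we take as the bottom row.
 The two pullback squares give short exact sequences
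$$
 0\rarrow M\rarrow P\rarrow A'\rarrow0, \qquad
 0\rarrow P\rarrow F\rarrow A\rarrow0.
$$
 Thus $M\rarrow F$ is an admissible monomorphism whose cokernel is
an extension of $A$ by $A'$, and hence lies in~$\sA$.
 Since $M\in\sB$, this monomorphism splits.
\end{proof}

\Section{Localization and Colocalization}

 We recall the terminology of~\cite[Sections~2--3]{Pal}.
 Fix a class $\R$ of commutative rings which contains, together with
a ring $R$, all the rings $R[s^{-1}]$, \,$s\in R$.
 Let $\sK_R$ denote the category of $R$-modules for all $R\in\R$, or
else the category of complexes of $R$-modules for all $R\in\R$.
 Functors are applied to complexes termwise, and classes of objects are
closed under isomorphisms.
 We identify $\sK_{R[s^{-1}]}$ with the full subcategory of $\sK_R$
formed by the objects on which $s$~acts invertibly.
 By a \emph{covering} of $R$ we mean a sequence
$s_1$,~\dots, $s_d\in R$, \,$d\ge1$, generating the unit ideal.

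 For a system of classes $(\sC_R\subset\sK_R)_{R\in\R}$, consider
the following conditions, imposed for all rings $R\in\R$, all elements
$s\in R$, and all coverings of~$R$.
\begin{description}
\item[Ascent] If $M\in\sC_R$, then $M[s^{-1}]\in\sC_{R[s^{-1}]}$.
\item[Descent] If $M\in\sK_R$ and $M[s_j^{-1}]\in\sC_{R[s_j^{-1}]}$
for all~$j$, then $M\in\sC_R$.
\item[Direct image condition] $\sC_{R[s^{-1}]}\subset\sC_R$.
\end{description}
 The system is \emph{local} if the first two conditions hold, and
\emph{very local} if all three do.

 An $R$-module $M$ is \emph{contraadjusted} if
$\Ext^1_R(R[s^{-1}],M)=0$ for every $s\in R$.
 The contraadjusted modules, or the complexes of such modules, form
a full subcategory $\sK_R^\cta\subset\sK_R$ closed under extensions and
direct summands.
 For a system $(\sC_R\subset\sK_R^\cta)_{R\in\R}$, the conditions of
\emph{coascent} and \emph{codescent} are obtained from ascent and descent
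by writing $\Hom_R(R[s^{-1}],M)$ for $M[s^{-1}]$ (and likewise
for~$s_j$) and $\sK_R^\cta$ for~$\sK_R$.
 The system is \emph{colocal} if these two conditions hold, and
\emph{very colocal} if the direct image condition holds as well.

 Let us isolate what the two settings have in common.
 Given an $R$-linear exact category $\sE$ and an element $s\in R$,
denote by $\sE_s\subset\sE$ the full subcategory of objects on which
$s$~acts invertibly.
 Then $\sE_1=\sE$ and $\sE_{st}\subset\sE_s$.
 By the five lemma, $\sE_s$ is closed under extensions; so it is
an exact category with the same groups $\Ext^1$ as in~$\sE$.
 We say that $\sE$ \emph{has localizations} if
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item for every $s\in R$, the inclusion $\sE_s\rarrow\sE$ has an exact
left adjoint functor~$L_s$;
\item for all $s$, $t\in R$ and $M\in\sE_{s+t}$, there is a short exact
sequence
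\begin{equation} \label{mayer-vietoris}
 0\rarrow M\rarrow L_sM\oplus L_tM\rarrow L_{st}M\rarrow0.
\end{equation}
\end{enumerate}

\begin{lem} \label{two-settings-lemma}
 Let $(\sE_R\subset\sK_R)_{R\in\R}$ be a system of full additive
subcategories, closed under extensions and satisfying the direct image
condition. \par
\textup{(a)} If the system satisfies ascent, then\/ $\sE_R$ has
localizations, with $L_sM=M[s^{-1}]$. \par
\textup{(b)} If\/ $\sE_R\subset\sK_R^\cta$ for all $R\in\R$ and
the system satisfies coascent, then\/ $\sE_R^\sop$ has localizations,
with $L_sM=\Hom_R(R[s^{-1}],M)$. \par
\noindent In both cases, $(\sE_R)_s=\sE_{R[s^{-1}]}$.
\end{lem}

\begin{proof}
 The direct image condition says that $\sE_{R[s^{-1}]}\subset(\sE_R)_s$.
 The reverse inclusion follows from (co)ascent, since $L_sM\simeq M$
when $s$~acts invertibly on~$M$.
 Given $s$, $t\in R$, put $S=R[(s+t)^{-1}]$.

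 Part~(a): localization is exact and left adjoint to the restriction of
scalars, so (i)~holds.
 For any $S$-module $M$, the usual sequence
\begin{equation} \label{module-mayer-vietoris}
 0\rarrow M\rarrow M[s^{-1}]\oplus M[t^{-1}]\rarrow M[(st)^{-1}]
 \rarrow0
\end{equation}
becomes split exact after inverting either $s$ or~$t$.
 These two elements generate the unit ideal of $S$, so the sequence is
exact.
 This proves~(ii).

 Part~(b): colocalization is right adjoint to the restriction of
scalars, and it is exact on $\sK_R^\cta$ by the definition of
contraadjustedness.
 So (i)~holds in~$\sE_R^\sop$.
 Let $M\in(\sE_R)_{s+t}=\sE_S\subset\sK_S^\cta$, and apply
$\Hom_S({-},M)$ to the sequence~\eqref{module-mayer-vietoris} for
the module~$S$.
 The result is exact, because $\Ext^1_S(S[(st)^{-1}],{-})$ vanishes on
(the terms of)~$M$.
 As $\Hom_S(S[u^{-1}],M)\simeq\Hom_R(R[u^{-1}],M)$ for all $u\in R$,
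it reads
$$
 0\rarrow L_{st}M\rarrow L_sM\oplus L_tM\rarrow M\rarrow0.
$$
 This is~\eqref{mayer-vietoris} in the opposite category.
\end{proof}

 We also need the standard adjunction for $\Ext^1$
(cf.~\cite[Lemma~1.7]{Pal}).

\begin{lem} \label{adjunction-lemma}
 If\/ $\sE$ has localizations, then the adjunction morphism
$M\rarrow L_sM$ induces an isomorphism\/
$\Ext^1(L_sM,N)\simeq\Ext^1(M,N)$ for all $M\in\sE$ and $N\in\sE_s$.
\end{lem}

\begin{proof}
 Any extension $0\rarrow N\rarrow X\rarrow M\rarrow0$ maps to its image
under $L_s$ by the adjunction morphisms, and $N\rarrow L_sN$ is
an isomorphism.
 So the extension is the pullback of its image, which proves
surjectivity.
 If the pullback of an extension
$0\rarrow N\rarrow Y\rarrow L_sM\rarrow0$ splits, then $M\rarrow L_sM$
lifts to a morphism $M\rarrow Y$.
 As $Y\in\sE_s$, the lifting corresponds by adjunction to a section
$L_sM\rarrow Y$.
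 This proves injectivity.
\end{proof}

\Section{Local Left Classes and Antilocal Right Classes}

 A system $(\sC_R\subset\sK_R)_{R\in\R}$ is
\emph{antilocal}~\cite[Section~4]{Pal} if, for every covering
$s_1$,~\dots, $s_d$ of a ring $R\in\R$, the class $\sC_R$ consists
precisely of the direct summands of those objects of $\sK_R$ that have
a finite filtration with successive quotients in
$\bigcup_{j=1}^d\sC_{R[s_j^{-1}]}$.
 It is \emph{strongly antilocal} if, for every such covering,
$$
 \sC_R=(\sC_{R[s_1^{-1}]}\oplus\dotsb\oplus\sC_{R[s_d^{-1}]})^\oplus.
$$
 An antilocal system satisfies the direct image condition, as one sees
from the covering formed by $s$ and~$1$.

 The following theorem is~\cite[Theorem~4.2]{Pal}, with
formula~\eqref{right-class-formula} added.

\begin{thm} \label{local-theorem}
 Let $(\sE_R\subset\sK_R)_{R\in\R}$ be a very local system of classes
closed under extensions and direct summands in\/~$\sK_R$.
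 For every $R\in\R$, let $(\sA_R,\sB_R)$ be a hereditary complete
cotorsion pair in the exact category\/~$\sE_R$. \par
\textup{(a)} If the system $(\sB_R)$ is antilocal, then the system
$(\sA_R)$ is local. \par
\textup{(b)} If the system $(\sA_R)$ is very local, then the system
$(\sB_R)$ is antilocal.
 Moreover, for every covering $s_1$,~\dots, $s_d$ of a ring $R\in\R$,
\begin{equation} \label{right-class-formula}
 \sB_R=(\sB_{R[s_1^{-1}]}*\dotsb*\sB_{R[s_d^{-1}]})^\oplus.
\end{equation} \par
\textup{(c)} If the system $(\sA_R)$ is very local, then the system
$(\sA_R\cap\sB_R)$ is strongly antilocal.
\end{thm}

 We give the argument for an arbitrary exact category with
localizations, so that it will also serve in the next section.

\begin{prop} \label{main-prop}
 Let\/ $\sE$ be an $R$-linear exact category with localizations, and let
$s_1$,~\dots, $s_d$ be a covering of~$R$.
 Suppose given hereditary complete cotorsion pairs $(\sA,\sB)$ in\/
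$\sE$ and $(\sA_s,\sB_s)$ in\/ $\sE_s$ for all $s\in R$.
 Put\/ $\sD=\sA\cap\sB$ and\/ $\sD_s=\sA_s\cap\sB_s$. \par
\textup{(a)} For any $s\in R$, one has $L_s(\sA)\subset\sA_s$ if and
only if\/ $\sB_s\subset\sB$.
 If\/ $\sB$ is contained in the closure of\/ $\bigcup_j\sB_{s_j}$ under
extensions and direct summands, then every object $M\in\sE$ with
$L_{s_j}M\in\sA_{s_j}$ for all~$j$ belongs to\/~$\sA$. \par
\textup{(b)} If $L_s(\sA)\subset\sA_s\subset\sA$ for all $s\in R$, then
\begin{equation} \label{two-formulas}
 \sB=(\sB_{s_1}*\dotsb*\sB_{s_d})^\oplus
 \quad\text{and}\quad
 \sD=(\sD_{s_1}\oplus\dotsb\oplus\sD_{s_d})^\oplus.
\end{equation}
\end{prop}

\begin{proof}
 Part~(a): by Lemma~\ref{adjunction-lemma}, an object $M\in\sE$
satisfies $L_sM\in\sA_s$ if and only if $\Ext^1(M,\sB_s)=0$.
 This gives the first assertion.
 It also gives the second one, since the vanishing of $\Ext^1(M,{-})$
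passes to extensions and direct summands.

 Part~(b): first of all, we have
$$
 \sA_s=\sA\cap\sE_s \quad\text{and}\quad \sB_s=\sB\cap\sE_s.
$$
 The former equality holds because $L_sM\simeq M$ for $M\in\sE_s$.
 In the latter one, $\sB_s\subset\sB$ by part~(a), while
$\sB\cap\sE_s\subset\sB_s$ because $\sA_s\subset\sA$.
 Hence $\sB_{st}\subset\sB_s\subset\sB_1=\sB$, and similarly for~$\sD$.
 In particular, the right-hand sides of~\eqref{two-formulas} are
contained in the left-hand sides.

 We claim that, for all $s$, $t\in R$,
\begin{equation} \label{sum-formulas}
 \sB_{s+t}\subset(\sB_s*\sB_t)^\oplus
 \quad\text{and}\quad
 \sD_{s+t}\subset(\sD_s\oplus\sD_t)^\oplus.
\end{equation}
 Given $M\in\sB_{s+t}$, choose special preenvelope sequences in $\sE_s$
and $\sE_t$, and a special precover sequence in~$\sE_{st}$:
\begin{gather*}
 0\rarrow L_sM\rarrow B_1\rarrow A_1\rarrow0, \qquad
 0\rarrow L_tM\rarrow B_2\rarrow A_2\rarrow0, \\
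 0\rarrow B'\rarrow A'\rarrow L_{st}M\rarrow0.
\end{gather*}
 They are also special with respect to the pair $(\sA,\sB)$.
 Apply Lemma~\ref{summand-lemma} to the sequence~\eqref{mayer-vietoris},
using the direct sum of the first two sequences for its middle term and
the third one for its last term.
 We find that $M$ is a direct summand of the middle term of a short
exact sequence
$$
 0\rarrow B'\rarrow F\rarrow B_1\oplus B_2\rarrow0.
$$
 The kernel of the admissible epimorphism $F\rarrow B_2$ is an extension
of $B_1\in\sB_s$ by $B'\in\sB_{st}\subset\sB_s$, so it lies in~$\sB_s$.
 Thus $F\in\sB_s*\sB_t$.

 If $M\in\sD_{s+t}$, then $L_sM$, \,$L_tM$, and $L_{st}M$ belong
to~$\sA$.
 So $B_1\in\sD_s$ and $B_2\in\sD_t$, and we can choose $A'=L_{st}M$
and $B'=0$.
 Then $F\simeq B_1\oplus B_2\in\sD_s\oplus\sD_t$.
 This proves~\eqref{sum-formulas}.

 Finally, write $1=a_1s_1+\dotsb+a_ds_d$ with $a_j\in R$.
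 Applying~\eqref{sum-formulas} and~\eqref{summands-out} $d-1$ times,
we obtain
$$
 \sB=\sB_{a_1s_1+\dotsb+a_ds_d}\subset
 (\sB_{a_1s_1}*\dotsb*\sB_{a_ds_d})^\oplus\subset
 (\sB_{s_1}*\dotsb*\sB_{s_d})^\oplus.
$$
 The same line with $\sD$ and $\oplus$ in place of $\sB$ and~$*$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local-theorem}]
 Fix $R\in\R$ and a covering of~$R$.
 By Lemma~\ref{two-settings-lemma}(a), Proposition~\ref{main-prop}
applies to $\sE=\sE_R$, with $(\sA,\sB)=(\sA_R,\sB_R)$ and
$(\sA_s,\sB_s)=(\sA_{R[s^{-1}]},\sB_{R[s^{-1}]})$.
 By assumption, extensions and direct summands of objects of $\sE_R$
are the same in $\sE_R$ as in~$\sK_R$.

 In part~(a), the system $(\sB_R)$ satisfies the direct image condition,
so $(\sA_R)$ satisfies ascent by the first assertion of
Proposition~\ref{main-prop}(a).
 Suppose that $M\in\sK_R$ and $M[s_j^{-1}]\in\sA_{R[s_j^{-1}]}$
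for all~$j$.
 Then $M\in\sE_R$ by descent for $(\sE_R)$, and $M\in\sA_R$ by
the second assertion.

 In parts~(b) and~(c), the ascent and direct image conditions for
$(\sA_R)$ provide the hypothesis of Proposition~\ref{main-prop}(b).
 Its two conclusions are formula~\eqref{right-class-formula}
and part~(c).
 The formula implies antilocality, as $\sB_R$ contains the classes
$\sB_{R[s_j^{-1}]}$ and is closed under extensions and direct summands
in~$\sK_R$.
\end{proof}

\Section{Colocal Right Classes and Antilocal Left Classes}

 The following theorem is~\cite[Theorem~5.1]{Pal}, with
formula~\eqref{left-class-formula} added.

\begin{thm} \label{colocal-theorem}
 Let $(\sE_R\subset\sK_R^\cta)_{R\in\R}$ be a very colocal system of
classes closed under extensions and direct summands in\/~$\sK_R^\cta$.
 For every $R\in\R$, let $(\sA_R,\sB_R)$ be a hereditary complete
cotorsion pair in the exact category\/~$\sE_R$. \par
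\textup{(a)} If the system $(\sA_R)$ is antilocal, then the system
$(\sB_R)$ is colocal. \par
\textup{(b)} If the system $(\sB_R)$ is very colocal, then the system
$(\sA_R)$ is antilocal.
 Moreover, for every covering $s_1$,~\dots, $s_d$ of a ring $R\in\R$,
\begin{equation} \label{left-class-formula}
 \sA_R=(\sA_{R[s_1^{-1}]}*\dotsb*\sA_{R[s_d^{-1}]})^\oplus.
\end{equation} \par
\textup{(c)} If the system $(\sB_R)$ is very colocal, then the system
$(\sA_R\cap\sB_R)$ is strongly antilocal.
\end{thm}

\begin{proof}
 By Lemma~\ref{two-settings-lemma}(b), Proposition~\ref{main-prop}
applies to $\sE=\sE_R^\sop$, with $(\sA,\sB)=(\sB_R,\sA_R)$ and
$(\sA_s,\sB_s)=(\sB_{R[s^{-1}]},\sA_{R[s^{-1}]})$.
 The class $\sE_R$ is closed under extensions and direct summands in
$\sK_R$, since $\sK_R^\cta$ is.
 The passage to the opposite category preserves finite direct sums and
direct summands, and only reverses the order of the terms in
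an iterated extension.

 In part~(a), the direct image condition for $(\sA_R)$ gives coascent
for $(\sB_R)$ by the first assertion of Proposition~\ref{main-prop}(a).
 Suppose that $M\in\sK_R^\cta$ and
$\Hom_R(R[s_j^{-1}],M)\in\sB_{R[s_j^{-1}]}$ for all~$j$.
 Then $M\in\sE_R$ by codescent for $(\sE_R)$, and $M\in\sB_R$ by
the second assertion.

 In parts~(b) and~(c), the coascent and direct image conditions for
$(\sB_R)$ provide the hypothesis of Proposition~\ref{main-prop}(b).
 Applied to the covering $s_d$,~\dots, $s_1$, it gives
formula~\eqref{left-class-formula} and part~(c).
 The formula implies antilocality as before.
\end{proof}

\begin{rem} \label{no-descent-remark}
 Descent and codescent were used only in parts~(a).
 Thus Theorem~\ref{local-theorem}(b,\,c) holds as soon as
the systems $(\sE_R)$ and $(\sA_R)$ satisfy the ascent and direct image
conditions, in place of very locality.
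 Likewise, in Theorem~\ref{colocal-theorem}(b,\,c), the very colocality
of $(\sE_R)$ and $(\sB_R)$ can be weakened to the coascent and direct
image conditions.
\end{rem}

\Section{Examples Concerning the Length of the Filtration}

\begin{ex}
 Let $\R$ be the class of all commutative rings and $\sE_R=\sK_R$
the category of $R$-modules.
 The flat modules and the cotorsion modules form a hereditary complete
cotorsion pair~\cite{BBE}, and flatness satisfies the ascent and direct
image conditions.
 By Theorem~\ref{local-theorem}(b) and Remark~\ref{no-descent-remark},
an $R$-module is cotorsion if and only if it is a direct summand of
a module $F$ with a filtration $0=F_0\subset\dotsb\subset F_d=F$ in
which $F_j/F_{j-1}$ is a cotorsion $R[s_j^{-1}]$-module for every~$j$.
\end{ex}

\begin{ex}
 The length~$d$ cannot be lowered in general.
 In the previous example, let $R$ be a product of $d$~fields, covered by
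its primitive idempotents $s_1$,~\dots,~$s_d$.
 Then $R$ is a cotorsion module over itself.
 A module containing $R$ as a direct summand is supported at all
the $d$~points of $\Spec R$, while an $R[s_j^{-1}]$-module is supported
at one point at most.
 So at least $d$~successive quotients are needed.

 Nor can the extensions in~\eqref{right-class-formula} be replaced by
direct sums in general.
 The complexes of injective modules are a counterexample;
see~\cite[Remark~6.8]{Pal}.
\end{ex}

\bigskip

\end{document}
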